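\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Linearization without a smallness condition]{Linearization of Nonautonomous Systems without a Smallness Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system
\[ \dot x=A(t)x+f(t,x,y),\quad \dot y=g(t,y),\qquad x\in\R^d,\]
where $f$ is bounded but may have an arbitrarily large Lipschitz constant, and no dichotomy is assumed for the linear part. Suppose that the variational equations in $x$ along the solutions have exponential dichotomies with common constants. We prove that $\dot x=A(t)x$ then has an exponential dichotomy, and that the system is equivalent to $\dot x=A(t)x$, $\dot y=g(t,y)$ by a transformation which is H\"older continuous together with its inverse. The proofs are carried out in discrete time, where we also show that the hypothesis is necessary for linearizability to persist under $C^1$-small perturbations. In the autonomous case, the result extends the Franks--Manning theorem from tori to bounded, non-periodic perturbations of linear maps of $\R^d$.
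\end{abstract}

\maketitle

\section{Introduction}

A central aim in the study of dynamical systems is to decide when a nonlinear system can be replaced by its linear part. By the theorem of Grobman~\cite{G} and Hartman~\cite{H}, a continuous change of variables achieves this near any hyperbolic fixed point. The theorem is usually deduced from a global statement, valid also in Banach spaces~\cite{Palis,Pugh}: a hyperbolic linear map $A$ is conjugate to $A+f$ if $f$ is bounded and has a small Lipschitz constant.

Palmer~\cite{Palmer} carried this over to nonautonomous equations. He proved that $\dot x=A(t)x+f(t,x)$ is topologically equivalent to $\dot x=A(t)x$ under three hypotheses:
\begin{enumerate}
\item[(i)] the linear equation has an exponential dichotomy;
\item[(ii)] $f$ is bounded;
\item[(iii)] the Lipschitz constant of $f$ is small compared with the dichotomy constants.
\end{enumerate}
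For difference equations, see~\cite{AW}. Much of the later work concerns (i), (ii) and the regularity of the equivalence. Reinfelds and Steinberga~\cite{RS} replaced (i) by an integral condition on a Green's function. Unbounded perturbations are treated in~\cite{Lin,TY} and the references there. H\"older continuity was established in~\cite{SX,BV}, and smoothness under spectral conditions in~\cite{DZZ,BDZ}. Building on~\cite{RS,SX}, Backes, Dragi\v cevi\'c and Palmer~\cite{BDP} obtained H\"older linearizations for systems driven by a second equation $\dot y=g(t,y)$.

The global results in these papers retain (iii), or an integral form of it, because they rest on the contraction principle. Our purpose is to remove (iii), and (i) with it. By the roughness theorem, (i) and (iii) together imply that \emph{the variational equations along all solutions have exponential dichotomies with common constants}. We show that, for bounded $f$ in finite dimensions, this infinitesimal property is all that is needed. It forces (i), and it yields a H\"older linearization on the whole space (Theorems~\ref{t1} and~\ref{t2}). Conversely, it holds for every discrete system which remains linearizable under small perturbations (Theorem~\ref{t5}). If (i) is assumed, $f$ may even be unbounded, and smallness is required only at large scales (Theorem~\ref{t6}).

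We stress that the hypothesis concerns true solutions only. Dragi\v cevi\'c and Onitsuka~\cite{DO} recently obtained shadowing on a half-line without (iii). Their assumption concerns the variational equations along all pseudosolutions, with errors of any size, and this permits a continuation argument. No such argument is available here.

The closest earlier result is the theorem of Franks~\cite{F} and Manning~\cite{M} that an Anosov diffeomorphism of a torus is conjugate to its linear part. Lifted to $\R^d$, it is the case of our theorem in which the system is autonomous and $f$ is periodic in $x$. Its proof counts periodic points by the Lefschetz formula. In our setting there is no compact quotient, no homology and, in general, no periodic solution. Moreover, hyperbolicity alone says little on a noncompact space, since even a translation of the plane is Anosov for a suitable complete metric~\cite{W}. For affine maps, such metrics are studied in~\cite{LRR}.

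The proof has three steps. First, averaged pull-back operators on differential forms show that the linear part has no Lyapunov exponent near zero. The positivity used here goes back to Ruelle and Sullivan~\cite{RuS}. Second, we compare the system at two distant times at which its splittings nearly agree, and prove by degree theory that the usual semiconjugacy is injective. Here we use the observation, basic to~\cite{F,M}, that all fixed points have the same index. Third, a compactness argument on a hull, in the spirit of Sacker and Sell~\cite{SS}, turns these almost-everywhere conclusions into a uniform dichotomy.

Section~\ref{CT} contains the results for continuous time, their reduction to discrete time, and an example. Section~\ref{DT} contains the discrete results and the main proofs. Three auxiliary estimates are proved in the Appendix.

\section{The case of continuous time}\label{CT}

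\subsection{Preliminaries}
Let $Y$ be a Banach space, and give $\R^d$ the Euclidean norm. Let $A(t)$ be a bounded continuous $d\times d$ matrix function, and let $f\colon\R\times\R^d\times Y\to\R^d$ be bounded and continuous. We assume that $f_x$ exists, is bounded and continuous, and is continuous in $x$ uniformly with respect to $(t,x,y)$. We also assume that the solutions of $\dot y=g(t,y)$ exist for all time, are unique, and depend continuously on the initial data. We compare
\begin{equation}\label{nl}
\dot x=A(t)x+f(t,x,y),\quad \dot y=g(t,y)
\end{equation}
with
\begin{equation}\label{lin}
\dot x=A(t)x,\quad \dot y=g(t,y).
\end{equation}

Recall that a linear equation with evolution family $T(t,\tau)$ has an \emph{exponential dichotomy with constants $K,\lambda>0$} if there are projections $P(t)$ with $T(t,\tau)P(\tau)=P(t)T(t,\tau)$ and
\[ |T(t,\tau)P(\tau)|\le Ke^{-\lambda(t-\tau)},\quad |T(\tau,t)(I-P(t))|\le Ke^{-\lambda(t-\tau)}\qquad(t\ge\tau).\]
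The same definition is used for difference equations. All dichotomies are on the whole line, and their \emph{rank} is that of $P(t)$. We call \eqref{nl} \emph{hyperbolic} if there are $K,\lambda>0$ such that, for every solution $(x(t),y(t))$, the equation
\begin{equation}\label{var}
\dot v=[A(t)+f_x(t,x(t),y(t))]v
\end{equation}
has an exponential dichotomy with constants $K,\lambda$.

\subsection{A linearization result}

\begin{theorem}\label{t1}
Suppose that \eqref{nl} is hyperbolic. Then $\dot x=A(t)x$ has an exponential dichotomy. Moreover, there are unique continuous maps
\[ H(t,x,y)=(x+h(t,x,y),y),\qquad \bar H(t,x,y)=(x+\bar h(t,x,y),y),\]
with $h$ and $\bar h$ bounded, such that $H$ takes solutions of \eqref{lin} to solutions of \eqref{nl}, $\bar H$ takes solutions of \eqref{nl} to solutions of \eqref{lin}, and $H(t,\cdot)$ and $\bar H(t,\cdot)$ are mutually inverse for each $t$.
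\end{theorem}

\begin{proof}
Let $A_n$ be the evolution operator of $\dot x=A(t)x$ from time $n$ to time $n+1$, and let $(F_n(x,y),g_n(y))$ be the corresponding solution map of \eqref{nl}. By variation of constants and Gronwall's lemma, these maps satisfy the hypotheses of Theorem~\ref{t3} below. Hence $(A_n)$ has an exponential dichotomy. So does $\dot x=A(t)x$, since $A(t)$ is bounded.

To define $H(t,\cdot)$, follow \eqref{lin} from time $t$ to an integer time $n$, apply the map $H_n$ of Theorem~\ref{t3}, and follow \eqref{nl} back to time $t$. The result does not depend on $n$, so $H$ is continuous. Define $\bar H$ similarly. Over time intervals of length at most one, the solution maps of the two systems differ by a bounded amount. Thus $h$ and $\bar h$ are bounded. Finally, along a solution of \eqref{nl}, $\bar h$ must be the unique bounded solution of $\dot w=A(t)w-f(t,x(t),y(t))$. This gives uniqueness.
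\end{proof}

\begin{remark}
If $\dot x=A(t)x$ has an exponential dichotomy and $f_x$ is small, then \eqref{nl} is hyperbolic by the roughness theorem~\cite{C}. So Theorem~\ref{t1} contains the linearization theorems of~\cite{Palmer,SX} for coefficients as regular as ours. It also shows that for each $y(t)$ the first equation in \eqref{nl} has exactly one bounded solution. Unlike~\cite{BDP}, we need $x$ to be finite-dimensional.
\end{remark}

\subsection{H\"older continuity of $H$ and $\bar H$}

\begin{theorem}\label{t2}
Suppose that \eqref{nl} is hyperbolic. Then there are $C>0$ and $0<\alpha<1$ such that
\[ |h(t,x_1,y_1)-h(t,x_2,y_2)|\le C(|x_1-x_2|+|y_1-y_2|)^\alpha\]
whenever $y_1=y_2$, and likewise for $\bar h$. If $f$ and $g$ are Lipschitz in $y$, uniformly in the other variables, then $C$ and $\alpha$ can be chosen so that these estimates hold for all $y_1,y_2$.
\end{theorem}

\begin{proof}
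Over time intervals of length at most one, the solution maps are uniformly Lipschitz in $x$. Under the additional assumption they are uniformly Lipschitz in $(x,y)$. Hence Theorem~\ref{t4} gives the estimates for arguments at distance at most one. For the remaining arguments they follow from the boundedness of $h$ and $\bar h$.
\end{proof}

\subsection{An example}
Hyperbolicity can be checked with quadratic forms, as in~\cite{C}. The form may be indefinite and may depend on the solution.

\begin{corollary}\label{quad}
Suppose there is $C_0$ such that for every solution of \eqref{nl} there is a $C^1$ family of invertible symmetric matrices $S(t)$ with $|S(t)|\le C_0$ and
\[ \frac{d}{dt}\langle S(t)v(t),v(t)\rangle\ge|v(t)|^2\]
for all solutions $v$ of \eqref{var}. Then the conclusions of Theorems~\ref{t1} and~\ref{t2} hold.
\end{corollary}

\begin{proof}
The number $s$ of negative eigenvalues of $S(t)$ is constant. Put $W=-\langle Sv,v\rangle$. Pull back the negative eigenspace of $S(t_1)$ to time $\tau$ and let $t_1\to\infty$ along a subsequence. We obtain an $s$-dimensional space of solutions with $W\ge0$ on $[\tau,\infty)$. For these, $\dot W\le-|v|^2\le-W/C_0$ and $|v(t)|^2\le C\int_t^{t+1}|v|^2\le CW(t)$. So they decay exponentially with uniform constants. Similarly, a $(d-s)$-dimensional space of solutions decays in backward time. By Lemma~\ref{linear}, applied at integer times, \eqref{nl} is hyperbolic.
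\end{proof}

\begin{example}
Consider $\ddot x=x+p(t,x,y)$, $\dot y=g(t,y)$, with $x\in\R$ and $p$ as regular and bounded as $f$ above. Suppose that along each solution there is a $C^1$ function $m(t)$ with $|m|\le C$ and $1+p_x+\dot m-m^2\ge c$, where $c,C>0$ are fixed. Since
\[ \frac{d}{dt}(v\dot v+mv^2)=(\dot v+mv)^2+(1+p_x+\dot m-m^2)v^2,\]
Corollary~\ref{quad} applies. The choice $m=0$ already covers $p=a\arctan(bx)+q(t,y)$ for all $a,b>0$, however large.
\end{example}

\section{The case of discrete time}\label{DT}

\subsection{A linearization result}
Let $A_n$, $n\in\Z$, be $d\times d$ matrices, let $g_n$ be homeomorphisms of $Y$, and let $f_n\colon\R^d\times Y\to\R^d$ be continuous with $|f_n|\le M$. Put $F_n(x,y)=A_nx+f_n(x,y)$. We assume that each $F_n(\cdot,y)$ is a $C^1$ diffeomorphism whose derivative satisfies
\begin{equation}\label{reg}
|DF_n|\le L,\quad |(DF_n)^{-1}|\le L,\quad |DF_n(x_1,y)-DF_n(x_2,y)|\le\omega(|x_1-x_2|),
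\end{equation}
where $\omega$ is nondecreasing and $\omega(r)\to0$ as $r\to0$. Since $A_nx=\lim_{r\to\infty}F_n(rx,y)/r$, we have $|A_n|,|A_n^{-1}|\le L$. We write $\cA(n,m)$ for the evolution operator of $x_{n+1}=A_nx_n$ from time $m$ to time $n$. The system
\begin{equation}\label{dnl}
x_{n+1}=F_n(x_n,y_n),\quad y_{n+1}=g_n(y_n)
\end{equation}
is \emph{hyperbolic} if, along all its solutions, $v_{n+1}=DF_n(x_n,y_n)v_n$ has an exponential dichotomy with the same constants $K,\lambda$.

\begin{theorem}\label{t3}
Suppose that \eqref{dnl} is hyperbolic, and let $0<\lambda_0<\lambda$. Then $(A_n)$ has an exponential dichotomy with exponent $\lambda_0$. Moreover, there are homeomorphisms $H_n(x,y)=(x+h_n(x,y),y)$, with inverses $\bar H_n(x,y)=(x+\bar h_n(x,y),y)$, such that $h_n$ and $\bar h_n$ are uniformly bounded and $H_n$ takes the solutions of
\begin{equation}\label{dlin}
x_{n+1}=A_nx_n,\quad y_{n+1}=g_n(y_n)
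\end{equation}
onto those of \eqref{dnl}. We have
\begin{equation}\label{barh}
\bar h_n(x_n,y_n)=-\sum_{j\in\Z}\cG(n,j+1)f_j(x_j,y_j)
\end{equation}
along each solution of \eqref{dnl}, where $\cG$ is the Green's function \eqref{green} of the dichotomy.
\end{theorem}

\begin{corollary}
Let $F$ be a $C^1$ diffeomorphism of $\R^d$ which is Anosov for the Euclidean metric. Suppose that $DF$ and $(DF)^{-1}$ are bounded, $DF$ is uniformly continuous, and $F-A$ is bounded for some matrix $A$. Then $A$ is hyperbolic and $F$ is conjugate to $A$. In particular, $F$ has exactly one fixed point, and $F$ cannot be at bounded distance from the identity.
\end{corollary}

\begin{proof}
The system is hyperbolic by Lemma~\ref{linear}, and \eqref{barh} does not depend on $n$.
\end{proof}

The proof of Theorem~\ref{t3} occupies Subsections~\ref{family}--\ref{uniform}.

\subsection{A compact family of systems}\label{family}
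Fixing a solution $(y_n)$ leaves a system $x_{n+1}=F_n(x_n)$, and we drop $y$ until the end of Subsection~\ref{uniform}. Given a point $x$ at a specified time (by default, time $0$), $(x_n)$ denotes the solution through it. Let $P_n(x)$ be the dichotomy projection at time $n$ along the solution with $x_n=x$. Put $E^s_n(x)=\im P_n(x)$ and $E^u_n(x)=\ker P_n(x)$.

The projections of a dichotomy on $\Z$ are unique, and dichotomies with fixed constants pass to termwise limits. Hence $P_n(x)$ is continuous in $x$, and its rank $s$ is constant. Put $u=d-s$. Since $\R^d$ is contractible, we can orient the spaces $E^u_n(x)$ and $E^s_n(x)$ continuously in $x$, in such a way that $DF_n$ preserves the orientations.

Fix $L,M,\omega,K,\lambda,\lambda_0$ and $s$. Let $\cF$ be the set of all hyperbolic sequences $F=(F_n)=(A_n+f_n)$ with constants $K,\lambda$ and rank $s$ which satisfy \eqref{reg} and
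\begin{equation}\label{osc}
F_n(0)=0,\qquad |f_n(x)-f_n(x')|\le2M.
\end{equation}
With termwise $C^1$ convergence on compact sets, $\cF$ is compact and metrizable by the Arzel\`a--Ascoli theorem. It is invariant under the shift $(\sigma F)_n=F_{n+1}$. It is also invariant under \emph{recentring} at a solution $(p_n)$, which replaces $F_n(x)$ by $F_n(p_n+x)-p_{n+1}$ and leaves $A=(A_n)$ unchanged. Recentring brings our original system into $\cF$.

The map $F\mapsto A$ is continuous by \eqref{osc}. We denote its image by $\Omega$ and its fibres by $\cF_A$. These sets are compact. By compactness and recentring, the maps $P_n(\cdot)$ have a modulus of continuity which is independent of $n$ and of $F\in\cF$.

We use the stable manifold theorem in the following form (see~\cite[Section 6.2]{KH}). For each small $\varepsilon_0>0$ there are $\varepsilon_1,C>0$ with the following property. If $F\in\cF$, $\xi\in E^s_k(0)$ and $|\xi|<\varepsilon_1$, then exactly one solution has $P_k(0)x_k=\xi$ and $|x_n|\le\varepsilon_0$ for all $n\ge k$. It satisfies $|x_n|\le Ce^{-\lambda_0(n-k)}|\xi|$. The points $x_k$ form a $C^1$ disc tangent to $E^s_k(0)$ at $0$, the local stable manifold at time $k$. The same holds in backward time.

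Let $e_n(x)$ be the positive unit $u$-vector of $E^u_n(x)$. Define the $u$-covector $\theta_n(x)$ by $\wedge^u(I-P_n(x))w=\theta_n(x)(w)\,e_n(x)$. The next two lemmas are proved in the Appendix. Their constants are uniform over $\cF$.

\begin{lemma}\label{local}
If $\varepsilon_0$ is small, and $|x_j|\le\varepsilon_0$ and $|x_{j+1}-F_j(x_j)|\le\delta$ for $|j|\le n$, then $|x_0|\le C(\delta+e^{-\lambda_0n})$.
\end{lemma}

\begin{lemma}\label{pseudo}
There is $\delta_0>0$ with the following properties. If
\begin{equation}\label{ps}
|x_{k+1}-F_k(x_k)|\le\delta_0,\qquad |B_k-DF_k(x_k)|\le\delta_0
\end{equation}
for all $k$, then $(B_k)$ has an exponential dichotomy of rank $s$ with constants $C,\lambda_0$. If \eqref{ps} holds for $m\le k<n$ and $T=B_{n-1}\cdots B_m$, then
\begin{equation}\label{pos}
|\wedge^jT|\le Ce^{-\lambda_0|j-u|(n-m)}\,\theta_n(x_n)\bigl(\wedge^uT\,e_m(x_m)\bigr),\qquad 0\le j\le d.
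\end{equation}
\end{lemma}

Note that there is no absolute value on the right side of \eqref{pos}.

\subsection{The Lyapunov exponents of the linear part}
Let $\nu$ be an ergodic $\sigma$-invariant probability measure on $\Omega$. We use the two-sided multiplicative ergodic theorem and its tempered estimates~\cite[Chapters 3 and 4]{Ar}. They provide exponents $\chi_i$ and, for $\nu$-almost every $A$, invariant complementary projections $\Pi^i_n=\Pi^i_0(\sigma^nA)$ such that, for every $\eta>0$,
\begin{equation}\label{temper}
|\cA(n,m)\Pi^i_m|\le C_\eta(A)\,e^{\eta(|m|+|n|)}e^{\chi_i(n-m)}\qquad(m,n\in\Z),
\end{equation}
with $C_\eta$ measurable and finite. Moreover, $N^{-1}\log|\wedge^j\cA(N,0)|$ tends to the sum $\Lambda_j$ of the $j$ largest exponents, counted with multiplicity. Put $\Lambda_0=0$ and $\Lambda=\max_j\Lambda_j$. Thus $\Lambda$ is the sum of the positive exponents.

\begin{proposition}\label{exponents}
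Counted with multiplicity, $u$ of the exponents are at least $\lambda_0$, and the other $s$ are at most $-\lambda_0$.
\end{proposition}

\begin{proof}
Fix $A$ as above and $F\in\cF_A$. All times in this proof lie in $[0,N]$. We write $a\lesssim b$ if for every $\eta>0$ there is $C$, independent of $N$ and of these times, such that $a\le Ce^{\eta N}b$.

\emph{Step 1. Kernels.} A \emph{chain} is a finite sequence with $|z_{k+1}-A_kz_k|\le2M+\delta_0$. Let $w$ be the difference of two chains on $[m,n]$. By variation of constants and \eqref{temper}, $w_m=0$ implies $|\Pi^i_kw_k|\lesssim\max\{1,e^{\chi_i(k-m)}\}$. Likewise, $w_n=0$ and $\chi_i>0$ imply $|\Pi^i_kw_k|\lesssim1$. Consequently:
\begin{enumerate}
\item[(a)] the values at time $k$ of all chains on $[m,n]$ with two given endpoints lie in a set of volume $\lesssim1$;
\item[(b)] the endpoints of all chains on $[0,N]$ with a given initial point lie in a set of volume $\lesssim e^{\Lambda N}$.
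\end{enumerate}

Consider operators on smooth differential forms on $\R^d$ given by
\[ (\mathcal T\beta)(x)=\int\tau(x,z)\beta(z)\,dz,\]
with a bounded continuous matrix kernel $\tau$, and put $\|\mathcal T\|=\sup|\tau|$. We say that $\mathcal T$ has \emph{type} $[m,n]$ if $\tau(x,z)=0$ unless some chain on $[m,n]$ goes from $x$ to $z$. If $\mathcal T_1$ has type $[m,k]$ and $\mathcal T_2$ has type $[k,n]$, then $\mathcal T_1\mathcal T_2$ has type $[m,n]$, and (a) gives
\begin{equation}\label{comp}
\|\mathcal T_1\mathcal T_2\|\lesssim\|\mathcal T_1\|\,\|\mathcal T_2\|.
\end{equation}

Mollifying $F_k$, we obtain smooth maps $\tilde F_k$ with $|\tilde F_k-F_k|\le\delta_0/2$ and $|D\tilde F_k-DF_k|\le\delta_0$. Let $\rho$ be a smooth probability density supported in the ball of radius $\delta_0/2$. Put
\[ (\cR\beta)(x)=\int\rho(z-x)\beta(z)\,dz,\qquad \cL_k=\tilde F_k^*\cR,\qquad \cL^0_k=A_k^*\cR,\]
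where the star denotes pull-back. Write $\cL_{m,n}=\cL_m\cdots\cL_{n-1}$, and similarly $\cL^0_{m,n}$. Empty products are the identity. All these operators commute with the exterior derivative $d$.

The homotopy formula for $F^t=A_k+t(\tilde F_k-A_k)$, $0\le t\le1$, gives
\[ \cL_k-\cL^0_k=d\cK_k+\cK_kd,\]
where, for a $j$-form $\beta$,
\[ (\cK_k\beta)(x)(v_2,\dots,v_j)=\int_0^1(\cR\beta)(F^tx)\bigl(\tilde F_kx-A_kx,\,DF^tv_2,\dots,DF^tv_j\bigr)\,dt.\]
The operators $\cL_k$, $\cL_k^0$, $\cK_k$ and $\cL_kd$ have type $[k,k+1]$ and uniformly bounded kernels. For the last one, integrate by parts. Telescoping, we obtain
\begin{equation}\label{hom}
\cL_{p,k}-\cL^0_{p,k}=d\cS_{p,k}+\cS_{p,k}d,\qquad \cS_{p,k}=\sum_{i=p}^{k-1}\cL_{p,i}\cK_i\cL^0_{i+1,k}.
\end{equation}

\emph{Step 2. Two estimates.} Let $a_j(m,n)$ be the norm $\|\cL_{m,n}\|$ on $j$-forms. The corresponding kernel $\tau_j(x_m,x_n)$ sends a $j$-covector $\beta$ to
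\[ \int\beta\circ\wedge^jT\,\prod_{k=m}^{n-1}\rho(x_{k+1}-\tilde F_kx_k)\,dx_{m+1}\cdots dx_{n-1},\]
where $T=D\tilde F_{n-1}(x_{n-1})\cdots D\tilde F_m(x_m)$. Wherever the integrand is nonzero, \eqref{ps} holds. Integrating \eqref{pos}, we find
\[ |\tau_j(x_m,x_n)|\le Ce^{-\lambda_0|j-u|(n-m)}\bigl(\tau_u(x_m,x_n)\theta_n(x_n)\bigr)(e_m(x_m)).\]
Therefore
\begin{equation}\label{gain}
a_j(m,n)\le Ce^{-\lambda_0|j-u|(n-m)}a_u(m,n).
\end{equation}

Next we claim that, in every degree,
\begin{equation}\label{free}
\|\cL^0_{m,n}\|\le C.
\end{equation}
We may assume $n-m\ge2$. The kernel is the transpose of $\wedge^j\cA(n,m)$ multiplied by a translate of the density of $\sum_{k=m}^{n-1}\cA(n,k+1)\xi_k$, where the $\xi_k$ are independent with density $\rho$. Let $b_i$ be the singular values of $B=\cA(n,m+1)$. The density of $B\xi_m+\xi_{n-1}$ at $w$ is
\[ \int\rho(\xi)\rho(w-B\xi)\,d\xi\le C\prod_i\min\{1,b_i^{-1}\}.\]
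Adding the other summands does not increase the supremum of the density. Since $|\wedge^j\cA(n,m)|\le C\prod_i\max\{1,b_i\}$, the claim follows.

\emph{Step 3. We have $a_u(m,n)\lesssim1$.} Suppose that
\begin{equation}\label{rate}
a_u(m,n)\lesssim e^{\gamma(n-m)}\qquad(0\le m<n\le N)
\end{equation}
for some $\gamma\ge0$. This is true for large $\gamma$, by the formula for $\tau_u$. Let $\ell=n-m\ge4$ and $k=m+\lfloor\ell/2\rfloor$. By \eqref{hom}, with $\cS=\cS_{m+1,k}$,
\[ \cL_{m,n}=\cL_m\cL^0_{m+1,k}\cL_{k,n}+(\cL_md)\,\cS\,\cL_{k,n}+\cL_m\,\cS\,\cL_{k,n-1}(\cL_{n-1}d).\]
We apply this to $u$-forms and use \eqref{comp} and \eqref{gain}--\eqref{rate}. The sum defining $\cS$ has at most $N$ terms.
\begin{itemize}
\item The first term has norm $\lesssim e^{\gamma\ell/2}$.
\item In the second term, the factors $\cL_{m+1,i}$ of $\cS$ act on $(u-1)$-forms. So its norm is $\lesssim e^{\max\{\gamma-\lambda_0,0\}\ell/2}e^{\gamma\ell/2}$.
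\item In the third term, these factors act on $u$-forms, while $\cL_{k,n-1}$ acts on $(u+1)$-forms. So its norm is $\lesssim e^{\gamma\ell/2}e^{(\gamma-\lambda_0)\ell/2}$.
\end{itemize}
The second term vanishes if $u=0$, and the third if $u=d$. Intervals with $\ell<4$ only affect the constant. Thus \eqref{rate} also holds with $\max\{\gamma/2,\gamma-\lambda_0/2\}$ in place of $\gamma$. By iteration it holds for every $\gamma>0$, and so $a_u(m,n)\lesssim1$.

\emph{Step 4. Conclusion.} Let $\beta$ be a constant $j$-form. By \eqref{hom},
\[ \cL_{0,N}\beta=\cA(N,0)^*\beta+d\cS_{0,N}\beta,\]
and $\cS_{0,N}\beta$ is bounded on $\R^d$. By the divergence theorem, the mean of its exterior derivative over a ball tends to zero as the radius tends to infinity. Hence $|\cA(N,0)^*\beta|\le\sup|\cL_{0,N}\beta|$. By (b), \eqref{gain} and Step 3,
\[ |\wedge^j\cA(N,0)|\lesssim e^{\Lambda N}a_j(0,N)\lesssim e^{(\Lambda-\lambda_0|j-u|)N}.\]
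So $\Lambda_j\le\Lambda-\lambda_0|j-u|$ for all $j$, which forces $\Lambda=\Lambda_u$. Taking $j=u\pm1$ completes the proof.
\end{proof}

\subsection{Injectivity of the semiconjugacy}\label{inj}
Let $A\in\Omega$ have invariant projections $Q_n$ of rank $s$, and put
\begin{equation}\label{green}
\cG(n,m)=\begin{cases}\cA(n,m)Q_m&(n\ge m),\\-\cA(n,m)(I-Q_m)&(n<m).\end{cases}
\end{equation}
Given $D,\kappa>0$, call a time $k$ \emph{good} if
\[ |\cG(k,j)|+|\cG(j,k)|\le De^{-\kappa|j-k|}\quad\text{for all }j.\]
We say that $A$ has a \emph{recurrent dichotomy} if, for some $Q_n,D,\kappa$, the time $0$ is good and the set of good times is unbounded above and below. We assume this throughout the subsection, and allow constants to depend on $D$ and $\kappa$.

For $F\in\cF_A$ and good $k$, define
\[ \psi_k(x_k)=x_k-\sum_{j\in\Z}\cG(k,j+1)f_j(x_j).\]
This map is continuous, $\psi_k(0)=0$, and $|\psi_k(x)-x|\le C_1$ with $C_1$ independent of $k$ and $F$. For good $m,n$, variation of constants gives $\psi_n(x_n)=\cA(n,m)\psi_m(x_m)$. Recentring at $(p_n)$ replaces $\psi_k(x)$ by $\psi_k(p_k+x)-\psi_k(p_k)$.

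The following lemma takes the place of the periodic points in~\cite{F,M}.

\begin{lemma}\label{closing}
There are $R,N,\delta,C>0$ with the following property. Let $m,n$ be good times with $n-m\ge N$ and
\begin{equation}\label{match}
|Q_m-Q_n|\le\delta,\qquad |P_m(x)-P_n(x)|\le\delta\quad\text{for }|x|\le R.
\end{equation}
Then every solution with $|x_n-x_m|<\delta$ satisfies $|x_k|\le C|x_n-x_m|$ for $m\le k\le n$.
\end{lemma}

\begin{proof}
Let $\Phi=F_{n-1}\circ\dots\circ F_m$. We study the equation
\begin{equation}\label{fix}
\Phi(x)-x=c,\qquad |c|<\delta\le1.
\end{equation}
If $x=x_m$ solves it, then variation of constants gives
\[ |Q_nx_n|\le De^{-\kappa N}|x_m|+C,\qquad |(I-Q_m)x_m|\le De^{-\kappa N}|x_n|+C.\]
Also, $x_m=Q_nx_n-Q_nc+(Q_m-Q_n)x_m+(I-Q_m)x_m$. For large $N$ and small $\delta$ we obtain $|x_m|\le|x_m|/2+C$. Hence $|x_m|\le R$, with $R$ independent of any further increase of $N$ or decrease of $\delta$. The same computation with $f_j=0$ and $c=0$ shows that $\cA(n,m)-I$ is invertible. As $\Phi-\cA(n,m)$ is bounded, $\Phi-\mathrm{id}$ is proper and has degree $\pm1$.

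For $|x|\le R$ and $|c|<\delta$, put $P=P_m(x)$ and $P'=P_n(x+c)$. If $\delta$ is small, then $|P-P'|\le1/2$. In that case $\R^d=E^u_n(x+c)\oplus E^s_m(x)$, and the projection onto the second summand, $P''=(I+P'-P)^{-1}P'$, has norm at most $2K$.

Now let $x$ solve \eqref{fix}, and put $T=D\Phi(x)$ and $J=T(I-P)-P$. Since $TP=P'T$, we have
\[ J^{-1}=T^{-1}(I-P'')-P'',\qquad (T-I)J^{-1}=I-TP''-T^{-1}(I-P'').\]
The last two terms have norm at most $Ce^{-\lambda N}$. So, for large $N$, the matrix $T-I$ is invertible and its determinant has the same sign as $\det J$.

The map $J$ equals $-I$ on $E^s_m(x)$, and maps $E^u_m(x)$ onto $E^u_n(x+c)$ preserving orientation. Thus the sign of $\det J$ is $(-1)^s$ times the sign which compares the orientations of
\[ E^u_n(x+c)\oplus E^s_m(x)\quad\text{and}\quad E^u_m(x)\oplus E^s_m(x).\]
The latter sign is defined and continuous on the connected set $\{|x|\le R,\ |c|<\delta\}$, so it is constant. Hence all solutions of \eqref{fix} are nondegenerate and have the same index.

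It follows that \eqref{fix} has exactly one solution $x_m(c)$. This solution is $C^1$ in $c$, and $x_m(0)=0$. Let $T_k$ be the derivative of the solution map from time $m$ to time $k$, at $x_m(c)$. Then
\[ \frac{\partial x_k}{\partial c}=T_k(T-I)^{-1}=\bigl[T_kT^{-1}(I-P'')-T_kP''\bigr]\,J(T-I)^{-1}.\]
The bracket is bounded by the dichotomy estimates, and $|J(T-I)^{-1}|\le2$ for large $N$. Therefore $|x_k(c)|\le C|c|$.
\end{proof}

\begin{proposition}\label{homeo}
For each $F\in\cF_A$, the map $\psi_0$ is a homeomorphism of $\R^d$. It maps $W^s=\{x:x_n\to0\text{ as }n\to\infty\}$ onto $\im Q_0$, and $W^u=\{x:x_n\to0\text{ as }n\to-\infty\}$ onto $\ker Q_0$.
\end{proposition}

\begin{proof}
Put $\psi^u=(I-Q_0)\psi_0$ and $\psi^s=Q_0\psi_0$. Choose good times $n_i\to\infty$ along which $Q_{n_i}$ converges and $P_{n_i}(\cdot)$ converges uniformly on compact sets. Then \eqref{match} holds for the pair $n_i,n_j$ whenever $i$ and $j$ are large.

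If $x\in W^s$, then $\psi^u(x)=-\cG(0,n_i)\psi_{n_i}(x_{n_i})\to0$, so $\psi^u(x)=0$. Conversely, let $\psi^u(x)=0$. Then $\psi_{n_i}(x_{n_i})=\cG(n_i,0)\psi_0(x)$ is bounded, and so is $x_{n_i}$. Pass to a subsequence along which $x_{n_i}$ converges to some $z$. Applying Lemma~\ref{closing} to $n_i,n_j$ and letting $j\to\infty$, we obtain, for large $i$,
\[ \sup_{k\ge n_i}|x_k|\le C|z-x_{n_i}|.\]
Hence $x\in W^s$. So $W^s$ is the zero set of $\psi^u$, and in particular it is closed.

Now fix a large $i$ in the original sequence. If $x\in W^s$ is close to $0$, the same lemma gives $\sup_{k\ge n_i}|x_k|\le C|x_{n_i}|$. It follows that $|x_k|\le\varepsilon_0$ for all $k\ge0$. Thus $W^s$ coincides near $0$ with the local stable manifold. Recentring at an arbitrary $p\in W^s$, we see that $W^s$ is an embedded $C^1$ submanifold with tangent space $E^s_0(p)$ at $p$. It is connected, because the solution through any of its points eventually lies on a local stable manifold of $0$. Using good times tending to $-\infty$, we find in the same way that $W^u$ is the zero set of $\psi^s$, and is a connected $C^1$ submanifold tangent to $E^u_0$.

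The map $\psi_0$ is proper and has degree one. Its zero set $W^s\cap W^u$ is a compact transverse intersection, and hence finite. We claim that all zeros have the same local degree.

Orient $\ker Q_0$ and $\im Q_0$. For $p\in W^s$, take a small $u$-disc through $p$ transverse to $W^s$, oriented by projecting its tangent space onto $E^u_0(p)$ along $E^s_0(p)$. Let $\iota^u$ be the local degree at $p$ of the restriction of $\psi^u$ to this disc. By homotopy invariance, $\iota^u$ does not depend on the disc and is locally constant in $p$. Since $W^s$ is connected, $\iota^u$ is constant. Define $\iota^s$ along $W^u$ similarly. In dimension zero these degrees are taken to be $1$.

Near $p\in W^s\cap W^u$, choose $C^1$ coordinates $(a,b)\in\R^u\times\R^s$, compatible with the orientations, in which $W^s=\{a=0\}$ and $W^u=\{b=0\}$. The homotopy
\[ \psi^u(a,tb)+\psi^s(ta,b),\qquad 0\le t\le1,\]
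vanishes only at the origin. So the local degree of $\psi_0$ at $p$ is $\pm\iota^u\iota^s$. The sign is determined by the orientation of $E^u_0(p)\oplus E^s_0(p)$, which does not depend on $p$. This proves the claim.

The local degrees add up to one, so $\psi_0$ has exactly one zero. By recentring, $\psi_0$ is injective. It is surjective because its degree is one, and a proper continuous bijection of $\R^d$ is a homeomorphism.
\end{proof}

\subsection{The dichotomy of the linear part}\label{uniform}

\begin{proposition}\label{dich}
Every $A\in\Omega$ has an exponential dichotomy of rank $s$ and exponent $\lambda_0$, with a constant independent of $A$.
\end{proposition}

\begin{proof}
Say that $A\in\Omega$ is \emph{$C$-split} if there are subspaces $S$ and $U$, of dimensions $s$ and $u$, such that for $k\ge0$
\[ |\cA(k,0)v|\le Ce^{-\lambda_0k}|v|\quad(v\in S),\qquad |\cA(-k,0)v|\le Ce^{-\lambda_0k}|v|\quad(v\in U).\]
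Since $\Omega$ is shift-invariant, Lemma~\ref{linear} reduces the proposition to showing that all $A\in\Omega$ are $C$-split for one $C$.

\emph{Step 1. If $A$ has a recurrent dichotomy, then all $A'$ near $A$ are $C$-split for a common $C$.} We construct $U$. The construction of $S$ is symmetric. For $F\in\cF$, put $\|x\|_F=\sup_{k\ge0}e^{\lambda_0k}|x_{-k}|$.

Let $v_1,\dots,v_u$ be an orthonormal basis of $\ker Q_0$, and put $r=2\sqrt d\,(C_1+1)$. Fix $i$ and $F\in\cF_A$. By Proposition~\ref{homeo}, the point $x=\psi_0^{-1}(rv_i)$ lies in $W^u$, and $|x-rv_i|\le C_1$. For large $n$, the point $x_{-n}$ lies on the local unstable manifold of $F$ at time $-n$. Let $\xi=(I-P_{-n}(0))x_{-n}$ be its coordinate.

Suppose that $F^l\to F$ in $\cF$. Let $z^l$ be the point on the local unstable manifold of $F^l$ at time $-n$ with coordinate $(I-P^l_{-n}(0))\xi$. Any limit point of $(z^l)$ has coordinate $\xi$, and its backward solution under $F$ stays within $\varepsilon_0$ of $0$. So $z^l\to x_{-n}$. The solutions through the $z^l$ therefore converge to $x$ at time $0$, and their norms $\|\cdot\|_{F^l}$ are bounded.

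Consequently, there is $C_2$ such that every $F'$ in some neighbourhood of $F$ has a point $x'$ with
\begin{equation}\label{step}
|x'-rv_i|\le C_1+1,\qquad \|x'\|_{F'}\le C_2.
\end{equation}
As $\cF_A$ is compact, one $C_2$ serves for all $i$ and for all $F'$ in a neighbourhood of $\cF_A$. As $\cF$ is compact, this neighbourhood contains $\cF_{A'}$ for all $A'$ near $A$.

Take such an $A'$ and any $F'\in\cF_{A'}$. Put $p^0=0$ and $p^{l+1}=p^l+x'$, where $x'$ is given by \eqref{step} for the system $F'$ recentred at the solution through $p^l$. Then
\[ |p^l-lrv_i|\le l(C_1+1),\qquad \|p^l\|_{F'}\le lC_2.\]
Let $w_i$ be a limit point of $p^l/(lr)$. For fixed $k$, the solution map of $F'$ from time $0$ to time $-k$ differs from $\cA'(-k,0)$ by a bounded map. Hence
\[ |w_i-v_i|\le\frac1{2\sqrt d},\qquad |\cA'(-k,0)w_i|\le\frac{C_2}{r}e^{-\lambda_0k}.\]
The first inequality gives $|\sum c_iw_i|\ge|c|/2$ for $c\in\R^u$. So we may take $U=\operatorname{span}\{w_1,\dots,w_u\}$.

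\emph{Step 2. Compactness.} Let $A''\in\Omega$. The $\omega$-limit set of $A''$ under $\sigma$ carries an ergodic invariant probability measure. Apply Proposition~\ref{exponents} to it. Let $Q_n$ be the sum of the $\Pi^i_n$ with $\chi_i<0$, and take $\eta=\kappa=\lambda_0/2$ in \eqref{temper}. Choose a set of positive measure on which $C_\eta$ is bounded. For a suitable $D$, every time at which the orbit of $A$ visits this set is good. By Poincar\'e recurrence, the $\omega$-limit set therefore contains a point with a recurrent dichotomy.

By Step 1, there are $n\ge0$ and $C$ such that all points near $\sigma^nA''$ are $C$-split. Pulling the subspaces back by $n$ steps, we see that all points near $A''$ are $C(L^2e^{\lambda_0})^n$-split. Finitely many such neighbourhoods cover $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Fix a solution $(y_n)$ and recentre the system $F_n(\cdot,y_n)$ at any of its solutions. Proposition~\ref{dich} shows that $(A_n)$ has an exponential dichotomy of rank $s$. In particular, $s$ does not depend on $(y_n)$, and all times are good.

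Define $\bar h_n$ by \eqref{barh}. The series converges uniformly, so the $\bar h_n$ are continuous and uniformly bounded. The maps $\bar H_n$ take solutions of \eqref{dnl} to solutions of \eqref{dlin}. Up to translations, $x\mapsto x+\bar h_n(x,y_n)$ is the map $\psi_n$ of the recentred system. It is bijective by Proposition~\ref{homeo}, applied after a shift. Hence $\bar H_n$ has an inverse $H_n$ of the stated form, with $h_n$ uniformly bounded.

Finally, suppose that $(x^l,y^l)\to(x,y)$. The points $H_n(x^l,y^l)$ form a relatively compact set, and $\bar H_n$ maps each of their limit points to $(x,y)$. So $H_n$ is continuous.
\end{proof}

\subsection{H\"older continuity}

\begin{theorem}\label{t4}
Suppose that \eqref{dnl} is hyperbolic. Then there are $C>0$ and $0<\alpha<1$ such that, for all $k$,
\[ |h_k(x_1,y_1)-h_k(x_2,y_2)|\le C(|x_1-x_2|+|y_1-y_2|)^\alpha\]
whenever $y_1=y_2$, and likewise for $\bar h_k$. If $f_n$, $g_n$ and $g_n^{-1}$ are uniformly Lipschitz in $y$, then $C$ and $\alpha$ can be chosen so that these estimates hold for all $y_1,y_2$.
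\end{theorem}

\begin{proof}
We first show that Lemma~\ref{local} holds with any $R>0$ in place of $\varepsilon_0$, and with $C$ depending on $R$. By Propositions~\ref{homeo} and~\ref{dich}, no $F\in\cF$ has a nonzero bounded solution. Since $\cF$ is compact, there are $N$ and $\delta_1>0$ such that the conditions $|x_j|\le R$ and $|x_{j+1}-F_j(x_j)|\le\delta_1$ for $|j|\le N$ imply $|x_0|\le\varepsilon_0$. If $n>N$ and $\delta\le\delta_1$, we apply this at each time in $[-n+N,n-N]$ and then use Lemma~\ref{local}. Otherwise the estimate is trivial.

Put $r=|x_1-x_2|+|y_1-y_2|$. We may assume that $0<r\le1$. There is $L_1>1$ such that the solutions of either system through the two given points at time $k$ stay within $L_1^nr$ of each other on $[k-n,k+n]$. Let $n\ge0$ be the largest integer with $L_1^nr\le e^{-\lambda_0n}$. Then
\[ L_1^nr+e^{-\lambda_0n}\le Cr^\alpha,\qquad \alpha=\frac{\lambda_0}{\lambda_0+\log L_1}.\]
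Splitting the series \eqref{barh} at $|j-k|=n$, we see that the two values of $\bar h_k$ differ by at most $C(L_1^nr+e^{-\lambda_0n})$.

For $h_k$, apply the maps $H_j$ to the two solutions of \eqref{dlin}. The $x$-components of the images stay within $R=1+2\sup|h_j|$ of each other on $[k-n,k+n]$. On this interval the second one solves the equation of the first with an error of at most $CL_1^nr$. Recentre at the first and use the extended form of Lemma~\ref{local}. It shows that they differ at time $k$ by at most $C(L_1^nr+e^{-\lambda_0n})$.
\end{proof}

\subsection{A converse result}
In the last two subsections there is no $y$ variable. Call $F=(A_n+f_n)$ \emph{uniformly linearizable} if $(A_n)$ has an exponential dichotomy and there are uniformly equicontinuous homeomorphisms $H_n$, at uniformly bounded distance from the identity, with $H_{n+1}\circ A_n=F_n\circ H_n$. Call $F$ \emph{robustly linearizable} if there is $\eta>0$ such that $(F_n+\varphi_n)$ is uniformly linearizable whenever $|\varphi_n|+|D\varphi_n|\le\eta$ and the $D\varphi_n$ are uniformly equicontinuous.

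\begin{theorem}\label{t5}
Let the $f_n$ be uniformly bounded and let \eqref{reg} hold. Then $F$ is robustly linearizable if and only if it is hyperbolic.
\end{theorem}

\begin{proof}
If $F$ is hyperbolic and $\eta$ is small, then $F+\varphi$ is hyperbolic by Lemma~\ref{pseudo}. So Theorems~\ref{t3} and~\ref{t4} apply to it.

For the converse we follow ideas of Franks~\cite{F2} and Ma\~n\'e~\cite{Ma}. A uniformly linearizable system has the following property, which it inherits from its linear part.
\begin{itemize}
\item[($*$)] For each $\varepsilon>0$ there is $N$ such that two solutions which are within distance $1$ on $[k-N,k+N]$ are within distance $\varepsilon$ at time $k$.
\end{itemize}
Let $\zeta$ be a smooth function equal to $1$ on the unit ball and supported in the ball of radius $2$. To \emph{flatten} $F$ at $(n,p)$ means to add to $F_n(z)$ the term
\[ \zeta\bigl((z-p)/r\bigr)\,[F_n(p)+DF_n(p)(z-p)-F_n(z)].\]
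Fix a small $r\le1$. We may flatten simultaneously at any set of points which are $4r$ apart at each time. By \eqref{reg}, the resulting perturbation is admissible. So the new system is uniformly linearizable, and it is affine on the $r$-balls about these points.

We claim that there is $N$ such that
\begin{equation}\label{double}
\max_{|j-k|\le N}|v_j|\ge2|v_k|
\end{equation}
for every $k$ and every solution $v$ of every variational equation. Otherwise there are solutions $x^i$, times $k_i$ and variational solutions $v^i$ with $|v^i_{k_i}|=1$ and $|v^i_j|\le2$ for $|j-k_i|\le i$.

If $(k_i,x^i_{k_i})$ has a bounded subsequence, we obtain in the limit a solution $x$ with a nonzero variational solution $v$ such that $|v_j|\le2$ for all $j$. After flattening along $x$, both $x$ and $x+rv/2$ are solutions. This contradicts ($*$).

If not, segments of $x^i$ of any fixed length centred at $k_i$ leave every bounded subset of $\Z\times\R^d$ as $i\to\infty$. We can then select inductively a subsequence, and segments centred at $k_i$ with half-lengths $N_i\le i$ tending to infinity, which are mutually $4r$ apart at common times. After flattening along all these segments, the pairs $x^i$ and $x^i+rv^i/2$ contradict ($*$). This proves \eqref{double}.

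Let $v$ be a variational solution which is bounded in forward time, and put $b_j=\sup_{i\ge j}|v_i|$. By \eqref{double}, $b_{j+N}\le b_j/2$, and hence $b_j\le L^N|v_j|$. So such solutions decay exponentially with uniform constants. The same holds in backward time.

It remains to count dimensions. Let $Q_k$ be the dichotomy projections of $(A_n)$, of rank $s$. Flatten along a solution $x$, and let $H_n$ linearize the new system. For small $w\in\im Q_k$, the forward solution through $H_k(H_k^{-1}x_k+w)$ stays within $r$ of $x$. Its difference from $x$ is therefore a forward bounded variational solution. By invariance of domain, such solutions form a space of dimension at least $s$. Likewise, the backward bounded ones form a space of dimension at least $d-s$. Lemma~\ref{linear} now shows that $F$ is hyperbolic.
\end{proof}

\subsection{Unbounded nonlinearities}

\begin{theorem}\label{t6}
Let $(A_n)$ have an exponential dichotomy of rank $s$, with $|A_n|,|A_n^{-1}|\le L$. There is $\varepsilon>0$ with the following property. Let $G_n=A_n+\varphi_n$, where the $\varphi_n$ have Lipschitz constant at most $\varepsilon$ but may be unbounded. Let $F$ be a hyperbolic system of rank $s$ which satisfies \eqref{reg}, with any constants, and suppose that $\sup_{n,x}|F_n(x)-G_n(x)|<\infty$. Then there are homeomorphisms $\psi_n$, at uniformly bounded distance from the identity, with $\psi_{n+1}\circ F_n=G_n\circ\psi_n$.
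\end{theorem}

\begin{proof}
Put $f_n=F_n-A_n$. For a solution $x$ of $F$, the contraction principle gives a unique bounded solution of
\[ w_{n+1}=A_nw_n+\varphi_n(x_n+w_n)-f_n(x_n),\]
with a bound independent of $x$. Then $x+w$ is a solution of $G$, and we put $\psi_n(x_n)=x_n+w_n$. Uniqueness and the uniform bound show that $\psi_n$ is continuous. It is proper and has degree one. After shifting, and recentring $F$ at $x$ and $G$ at $x+w$, it suffices to prove that $\psi_0$ has only one zero. We then have $F_n(0)=G_n(0)=0$ and $|f_n(x)|\le M+\varepsilon|x|$ for some $M$.

The facts about $P_n$ and local manifolds in Subsection~\ref{family} do not use the inequality in \eqref{osc}. In Lemma~\ref{closing} that inequality was used only for the bound $R$ and for the degree. To recover these, consider a solution of $x_{k+1}=A_kx_k+tf_k(x_k)$, $0\le t\le1$, with $|x_n-x_m|\le1$. Put $\mu=\max_{m\le k\le n}|x_k|$. Variation of constants and the computation in that lemma give
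\[ \mu\le C(|x_m|+1+M+\varepsilon\mu),\qquad |x_m|\le|x_m|/2+C(1+M+\varepsilon\mu),\]
where $C$ depends only on the dichotomy of $(A_n)$. For small $\varepsilon$ this bounds $|x_m|$, and the degree is $\pm1$ by homotopy in $t$. So Lemma~\ref{closing} holds.

By the Lyapunov--Perron method, the points with bounded forward orbits under $G$ form the graph of a map $\gamma^s\colon\im Q_0\to\ker Q_0$ with Lipschitz constant $O(\varepsilon)$. Similarly, backward orbits give $\gamma^u\colon\ker Q_0\to\im Q_0$. Put
\[ \psi^u=(I-Q_0)\psi_0-\gamma^s(Q_0\psi_0),\qquad \psi^s=Q_0\psi_0-\gamma^u((I-Q_0)\psi_0).\]
These maps vanish exactly at the points whose solutions under $F$ are bounded in forward and in backward time, respectively. Their sum is proper and has degree one. The proof of Proposition~\ref{homeo} therefore shows that $\psi^u+\psi^s$ has only one zero. The same is then true of $\psi_0$.
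\end{proof}

\begin{remark}
Suppose that $|f_n(x)-f_n(x')|\le M+\varepsilon'|x-x'|$, with $M$ arbitrary and $\varepsilon'$ small. Mollifying $f_n$ at a large scale produces maps $\varphi_n$ as in Theorem~\ref{t6}. The theorem thus reduces such systems to the case of a small Lipschitz constant, for which see~\cite{TY} and the references there. We do not know whether every hyperbolic system satisfying \eqref{reg} is equivalent to a linear one.
\end{remark}

\section{Appendix}

\subsection{A criterion for exponential dichotomy}

\begin{lemma}\label{linear}
Let $|B_n|,|B_n^{-1}|\le L$, and let $\mathcal B(n,m)$ be the evolution operator of $(B_n)$. Suppose that for each $k$ there are subspaces $S_k$ and $U_k$, of fixed dimensions $s$ and $d-s$, such that for $j\ge0$
\[ |\mathcal B(k+j,k)v|\le De^{-\mu j}|v|\quad(v\in S_k),\qquad |\mathcal B(k-j,k)v|\le De^{-\mu j}|v|\quad(v\in U_k).\]
Then $(B_n)$ has an exponential dichotomy of rank $s$ and exponent $\mu$, with a constant depending only on $L,D,\mu$.
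\end{lemma}

\begin{proof}
A subspace of dimension $s+1$ meets $\mathcal B(k,k+j)U_{k+j}$ in a unit vector $w$, and $|\mathcal B(k+j,k)w|\ge D^{-1}e^{\mu j}$. So the operators $\mathcal B(k+j,k)$, $j\ge0$, cannot be uniformly bounded on that subspace. Hence $S_k$ is the space of all vectors with bounded forward solution. Likewise, $U_k$ is the space of all vectors with bounded backward solution. Both families are therefore invariant.

Choose $j$ with $D^{-1}e^{\mu j}-De^{-\mu j}\ge1$. For unit vectors $p\in S_k$ and $q\in U_k$ we have $L^j|p-q|\ge1$. So the two spaces are complementary, and the associated projections are uniformly bounded.
\end{proof}

\subsection{Proof of Lemma~\ref{local}}
We have $x_{j+1}=DF_j(0)x_j+r_j$, with $|r_j|\le\omega(\varepsilon_0)|x_j|+\delta$. By variation of constants and the dichotomy along the zero solution,
\[ |x_j|\le2K\varepsilon_0e^{-\lambda(n-|j|)}+K\sum_{i=-n}^{n-1}e^{-\lambda|j-i-1|}\bigl(\omega(\varepsilon_0)|x_i|+\delta\bigr).\]
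Put $b_j=\delta+e^{-\lambda_0(n-|j|)}$ and $\mu=\max_{|j|\le n}|x_j|/b_j$. Since $b_i\le e^{\lambda_0|i-j|}b_j$, we obtain $\mu\le C+C\omega(\varepsilon_0)\mu$. So $\mu\le2C$ if $\varepsilon_0$ is small.

\subsection{Proof of Lemma~\ref{pseudo}}
Choose $N$ with $Ke^{-\lambda N}\le e^{-\lambda_0N}/2$. Write $P_k=P_k(x_k)$ and $|v|_k=\max\{|P_kv|,|(I-P_k)v|\}$, and let $\mathcal B$ be the evolution operator of $(B_k)$. Along a true solution, with $B_k=DF_k(x_k)$, we have
\begin{align*}
|P_{k+N}\mathcal B(k+N,k)v|&\le\tfrac12e^{-\lambda_0N}|P_kv|,\\
|(I-P_{k+N})\mathcal B(k+N,k)v|&\ge2e^{\lambda_0N}|(I-P_k)v|.
\end{align*}
By uniform continuity of $DF_k$ and $P_k(\cdot)$, these inequalities hold under \eqref{ps} up to an error $o(1)|v|_k$ as $\delta_0\to0$. So, for small $\delta_0$, the operator $\mathcal B(k+N,k)$ maps the cone $|P_kv|\le|(I-P_k)v|$ into the corresponding cone at time $k+N$, and expands the norm there by at least $e^{\lambda_0N}$. Its inverse does the same for the opposite cones.

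Let $U_k$ be a limit point of $\mathcal B(k,k-iN)\ker P_{k-iN}$, and $S_k$ a limit point of $\mathcal B(k,k+iN)\im P_{k+iN}$, as $i\to\infty$. These spaces satisfy the hypotheses of Lemma~\ref{linear} with $\mu=\lambda_0$. This proves the first assertion.

For the second, extend the segment by true solutions before $m$ and after $n$, with $B_k=DF_k(x_k)$ for $k<m$ and for $k\ge n$. Let $\tilde P_k$ be the resulting dichotomy projections. Then $\ker\tilde P_m=E^u_m(x_m)$ and $\im\tilde P_n=E^s_n(x_n)$.

Let $\Delta$ be the factor by which $T$ multiplies $u$-dimensional volume on $\ker\tilde P_m$. The singular values of $T$ are at least $C^{-1}e^{\lambda_0(n-m)}$ on this space, and at most $Ce^{-\lambda_0(n-m)}$ on $\im\tilde P_m$. Since the projections are bounded,
\[ |\wedge^jT|\le C\Delta e^{-\lambda_0|j-u|(n-m)}.\]
The map $I-P_n(x_n)\colon\ker\tilde P_n\to E^u_n(x_n)$ has the bounded inverse $I-\tilde P_n$. Therefore
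\[ \bigl|\theta_n(x_n)\bigl(\wedge^uT\,e_m(x_m)\bigr)\bigr|\ge\Delta/C.\]
The number inside the absolute value depends continuously on $x_m$, on the errors $x_{k+1}-F_k(x_k)$, and on the errors $B_k-DF_k(x_k)$. These parameters range over a convex set. The number never vanishes, and it is positive when the errors are zero. So it is always positive, and \eqref{pos} follows.

\end{document}
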